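\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\ag}{\mathfrak a}
\newcommand{\hg}{\mathfrak h}
\newcommand{\mg}{\mathfrak m}
\newcommand{\zg}{\mathfrak z}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Completeness of complex product structures]{Completeness of complex product and hypersymplectic structures on nilmanifolds}
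\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the torsion-free connection of a complex product structure on a nilpotent Lie algebra of step at most 3 is geodesically complete, in every dimension, and that this fails in step 4. The same threshold holds for hypercomplex, hypersymplectic and pseudo-hyperk\"ahler structures. In particular, there are incomplete hypersymplectic nilmanifolds. For every homogeneous quadratic map $Q$ we construct a complex product structure of step at most 4 whose geodesic equation is complete if and only if the system $\ddot u=Q(u)$ is. The smallest member of this family is a 14-dimensional nilmanifold on which almost every geodesic is incomplete.
\end{abstract}

\maketitle

\section{Introduction}

A complex product structure on a Lie algebra consists of a complex structure $J$ and a product structure $E$ with $JE=-EJ$. Andrada and Salamon \cite{AS} showed that there is exactly one torsion-free connection $\nabla$ for which $J$ and $E$ are parallel. It is the split counterpart of the Obata connection of a hypercomplex structure \cite{O}. When the structure comes from a hypersymplectic metric in the sense of Hitchin \cite{H}, $\nabla$ is the Levi-Civita connection of a Ricci-flat K\"ahler metric of neutral signature. Nilpotent Lie algebras are a principal source of compact examples of all these geometries. Since the holonomy need not be compact, compactness of the manifold does not guarantee that $\nabla$ is complete.

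There is a good deal of evidence that nilpotency does guarantee it. Andrada \cite{A2} proved that on any nilpotent Lie algebra $\nabla$ is Ricci-flat and restricts to complete flat connections on the two eigenspaces of $E$. By means of a classification, he also proved that $\nabla$ itself is complete in dimension 6. The hypersymplectic metrics on nilpotent groups built by Andrada and Dotti \cite{AD} are complete as well, whereas incomplete ones occur on solvable groups \cite{A1}. Finally, a flat $\nabla$ on a nilmanifold is always complete. Indeed, it has a parallel volume form, and Fried, Goldman and Hirsch \cite{FGH} proved that a compact affine manifold with nilpotent holonomy and parallel volume is complete.

The aim of this paper is to decide the question in arbitrary dimension. The answer depends on the step of nilpotency, and the threshold lies between 3 and 4. We prove in Theorem \ref{three} that \emph{every complex product or hypercomplex structure on a nilpotent Lie algebra of step at most 3 is complete}. No classification is used. For comparison, Guediri \cite{G} showed that general left-invariant pseudo-Riemannian metrics are complete on 2-step nilpotent groups, but can be incomplete already in step 3. The Obata connection of 2-step hypercomplex nilmanifolds has been studied, from the point of view of holonomy, in \cite{ABB}.

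In step 4 the situation changes entirely. To any homogeneous quadratic map $Q:\RR^m\to\RR^m$ we attach a nilpotent Lie algebra of step at most 4 with a complex product structure. Its geodesics project onto the solutions of $\ddot u=Q(u)$, with the same intervals of definition (Theorem \ref{newton}). It follows that every polynomial vector field can be found inside such a geodesic flow (Corollary \ref{poly}). A second construction gives \emph{incomplete hypersymplectic and pseudo-hyperk\"ahler 4-step nilmanifolds} (Theorem \ref{hs}). The first construction modifies a Lie bracket in central directions by 2-forms of type $(1,1)$ for all the complex structures. This is a Lie algebra version of the twist of Joyce \cite{J} and Swann \cite{Sw}. The second is modelled on the Gibbons--Hawking ansatz \cite{GH}.

The paper is arranged as follows. In \S2 we fix a notation which covers the four geometries at once. The completeness theorem is proved in \S3. In \S4 we construct the 4-step complex product structures, analyse their geodesics and give a hypercomplex application. The metric examples occupy \S5, which ends with a summary. In \S6 we describe our smallest incomplete example, of dimension 14.

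Lie algebras are finite dimensional throughout, and real except in \S3.

\section{Preliminaries}

Let $\BB$ be the real algebra with basis $1,i,j,k$, where
\[ i^2=-1,\qquad j^2=\delta,\qquad k=ij=-ji,\qquad \delta=\pm1.\]
Thus $\BB\cong M_2(\RR)$ if $\delta=1$, and $\BB=\HH$ if $\delta=-1$. We write $\bar q$ for the conjugate of $q$, $\re q=\frac12(q+\bar q)$, and $\im\BB$ for the span of $i,j,k$. In $M_2(\RR)$, conjugation is the adjugate and $\re$ is half the trace.

By a \emph{$\BB$-structure} on a Lie algebra $\ggo$ we mean a right $\BB$-module structure on $\ggo$ together with a bilinear map $\nabla:\ggo\times\ggo\to\ggo$ such that
\begin{equation}\label{def}
\nabla_xy-\nabla_yx=[x,y],\qquad \nabla_x(yq)=(\nabla_xy)q
\end{equation}
for $x,y\in\ggo$ and $q\in\BB$. The right multiplications by $i$ and $j$ anticommute, and they are integrable because they are parallel for a torsion-free connection. Hence they form a complex product structure $\{J,E\}$ if $\delta=1$, and a hypercomplex structure if $\delta=-1$. Conversely, each complex product or hypercomplex structure has a unique connection satisfying \eqref{def}; see \cite{AS,O}.

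Suppose moreover that $g$ is a nondegenerate symmetric bilinear form on $\ggo$, that $g(xq,yq)=q\bar q\,g(x,y)$, and that every $\nabla_x$ is skew-symmetric for $g$. Then $\nabla$ is the Levi-Civita connection of $g$. The structure is called \emph{hypersymplectic} if $\delta=1$ (see \cite{H,DS}) and \emph{pseudo-hyperk\"ahler} if $\delta=-1$. In both cases $g$ is Ricci-flat.

Let $G$ be the simply connected Lie group of $\ggo$. The left-invariant connection defined by $\nabla$ is geodesically complete if and only if all maximal solutions $y(t)\in\ggo$ of
\begin{equation}\label{geo}
\dot y=-\nabla_yy
\end{equation}
are defined on $\RR$. Here $y(t)$ is the velocity of a geodesic, translated to the identity. In this case we say that the structure is \emph{complete}. It is equivalent to ask that every solution of \eqref{geo} defined on a bounded interval be bounded.

We put $\ggo^0=\ggo$ and $\ggo^r=[\ggo^{r-1},\ggo]$, and say that $\ggo$ has \emph{step at most $s$} if $\ggo^s=0$. If $\ggo$ is nilpotent and has a basis with rational structure constants, then $G$ contains a cocompact lattice $\Gamma$ \cite{Ma}. All the structures above descend to the nilmanifold $\Gamma\backslash G$, which is complete exactly when $G$ is.

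\section{Complex product structures on 3-step nilpotent Lie algebras}

This section is devoted to the following result.

\begin{thm}\label{three}
Every complex product structure, and every hypercomplex structure, on a nilpotent Lie algebra of step at most 3 is complete.
\end{thm}

It is convenient to complexify. Since $\BB\otimes\CC\cong M_2(\CC)$, the complexified Lie algebra has the form $\ag=V\otimes\CC^2$, and each $\nabla_x$ acts on the factor $V$ only. We write $a\lambda$ for $a\otimes\lambda$, and $\wh U=U\otimes\CC^2$ for a subspace $U\subset V$. Then
\begin{equation}\label{br}
[a\lambda,b\mu]=(\nabla_{a\lambda}b)\mu-(\nabla_{b\mu}a)\lambda .
\end{equation}
Taking $\lambda,\mu$ linearly independent, one recovers $\nabla$ from the bracket.

For the rest of the section, $\ag=V\otimes\CC^2$ is any nonzero complex Lie algebra of step at most 3 with a bracket of the form \eqref{br}. We shall prove that the solutions of \eqref{geo} in $\ag$, for real $t$, are bounded on bounded intervals. Writing $\ag'=[\ag,\ag]$, and $\zg$ for the centre, we have
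\begin{equation}\label{step}
[\ag,\ag']\subset\zg,\qquad [\ag',\ag']=0 .
\end{equation}
Call $I\subset V$ an \emph{ideal} if $\nabla_\ag I\subset I$ and $\nabla_{\wh I}V\subset I$. Then $\ag/\wh I$ is a Lie algebra of the same kind, and solutions of \eqref{geo} project to solutions.

We need four subspaces of $V$. For $\lambda\neq0$ let $K_\lambda$ be the span of the vectors $\nabla_{a\lambda}b-\nabla_{b\lambda}a$, and put $K=\sum_\lambda K_\lambda$. By \eqref{br} we have $K_\lambda\otimes\lambda\subset\ag'$. These vectors are linear in $\lambda$, so for any fixed $\lambda$ the space $K$ is already spanned by the $K_\mu$ with $\mu\notin\CC\lambda$. The map
\[ B_\lambda(a,b)=\nabla_{a\lambda}b \bmod K\]
is symmetric in $a,b$. Let $\mathcal B$ be the space of symmetric forms on $V$ spanned by the $\ell\circ B_\lambda$, with $\ell\in(V/K)^*$. Set
\begin{align*}
S&=\{v\in V:\beta(v,\cdot)=0\text{ for all }\beta\in\mathcal B\},\\
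M&=\{v\in V: v\otimes\CC^2\subset\ag'+\wh S\},\\
N&=\{v\in V:\nabla_xv=0\text{ for all }x\in\ag\}.
\end{align*}

Let $e_0,e_1$ be the standard basis of $\CC^2$ and $\epsilon$ its determinant form. Modulo $\wh K$, formula \eqref{br} reads
\[ [a\lambda,b\mu]\equiv\epsilon(\lambda,\mu)\big(B_{e_0}(a,b)\,e_1-B_{e_1}(a,b)\,e_0\big).\]
Hence, for $\beta\in\mathcal B$, the 2-form $\omega_\beta=\beta\otimes\epsilon$ is the composite of the bracket with a linear form. In particular $\omega_\beta$ is closed, $\omega_\beta(\ag',\ag')=0$ and $\omega_\beta(\zg,\ag)=0$. The last equality gives $\zg\subset\wh S$.

\begin{lem}\label{ideal}
We have $\nabla_\ag K\subset S$. The subspace $I=K+S$ is a nonzero ideal, and $\beta(I,I)=0$ for every $\beta\in\mathcal B$.
\end{lem}

\begin{proof}
Let $\kappa\in K_\lambda$ and $\mu\notin\CC\lambda$. By \eqref{step}, $[\kappa\lambda,b\mu]\in\zg\subset\wh S$, so \eqref{br} gives $\nabla_{b\mu}\kappa\in S$. These elements $b\mu$ span $\ag$, and the first assertion follows. Since $\nabla_{\kappa\nu}b\equiv\nabla_{b\nu}\kappa$ modulo $K$ for all $\nu$, we also get $\nabla_{\wh K}V\subset I$. By the definition of $S$, both $\nabla_\ag S$ and $\nabla_{\wh S}V$ lie in $K$. Thus $I$ is an ideal, and it is nonzero because $\zg\neq0$.

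If $\kappa'\in K_\mu$, then $\beta(\kappa,\kappa')\epsilon(\lambda,\mu)=\omega_\beta(\kappa\lambda,\kappa'\mu)=0$. Therefore $\beta(K,K)=0$, and so $\beta(I,I)=0$.
\end{proof}

The next lemma controls the derivatives of the forms $\beta$ along a geodesic.

\begin{lem}\label{cubic}
For $\beta\in\mathcal B$ and $\lambda\in\CC^2$ put
\[ C_\lambda(a,b,c)=\beta(\nabla_{a\lambda}b,c)+\beta(b,\nabla_{a\lambda}c).\]
\begin{enumerate}
\item[(i)] $C_\lambda$ is symmetric in $a,b,c$.
\item[(ii)] $C_\lambda$ vanishes if two of its arguments lie in $I$, or if one of them lies in $K\cap M$.
\item[(iii)] The class of $\nabla_xy$ modulo $\wh M$ depends only on the classes of $x$ and $y$ modulo $\wh K$, and it is zero if $x,y\in\wh I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $\omega_\beta$ is closed and $\nabla$ is torsion-free, the cyclic sum of $\omega_\beta(\nabla_xy,z)+\omega_\beta(y,\nabla_xz)$ is zero. For $x=a\lambda$, $y=b\lambda$, $z=c\nu$ this says that
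\[ \big(C_\lambda(a,b,c)-C_\lambda(b,c,a)\big)\epsilon(\lambda,\nu)=0.\]
Since $C_\lambda$ is symmetric in its last two arguments, (i) follows.

(ii) If $b,c\in I$, then $C_\lambda(a,b,c)=0$ by Lemma \ref{ideal}. Next let $b\in K\cap M$. The term $\beta(\nabla_{a\lambda}b,c)$ vanishes because $\nabla_\ag K\subset S$. Moreover $b\lambda\in\ag'+\wh S$, so
\[ 0=\omega_\beta(b\lambda,[a\lambda,c\mu])=\beta(b,\nabla_{a\lambda}c)\,\epsilon(\lambda,\mu)\]
for all $\mu$. Thus $C_\lambda(a,b,c)=0$, and (i) covers the other positions.

(iii) We know that $\nabla_\ag K\subset S\subset M$. For $z\in\wh K$ we have
\[ (\nabla_zb)\mu=[z,b\mu]+\nabla_{b\mu}z\in\ag'+\wh S\]
for all $\mu$, so $\nabla_{\wh K}V\subset M$. Finally, for $s,s'\in S$, part (ii) gives $\beta(\nabla_{s\lambda}s',c)=C_\lambda(s,s',c)=0$. Hence $\nabla_{\wh S}S\subset S\subset M$.
\end{proof}

\begin{lem}\label{parallel}
\begin{enumerate}
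\item[(i)] If $\lambda\ne0$ and $v\lambda$ is central, then $v\in N$ and $\nabla_{v\lambda}=0$.
\item[(ii)] If $z\in\wh K+\wh N$, then $\nabla_zK\subset N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\mu\notin\CC\lambda$, the equality $[v\lambda,b\mu]=0$ and \eqref{br} give $\nabla_{v\lambda}b=0$ and $\nabla_{b\mu}v=0$. These elements $b\mu$ span $\ag$.

(ii) Let $\kappa\in K_\lambda$. If $\kappa'\in K_\mu$ with $\mu\notin\CC\lambda$, then $[\kappa\lambda,\kappa'\mu]=0$ by \eqref{step}, whence $\nabla_{\kappa\lambda}\kappa'=0$. So $\nabla_{\kappa\lambda}$ vanishes on $K+N$. Consequently $(\nabla_z\kappa)\lambda=[z,\kappa\lambda]$, which is central, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We argue by induction on $\dim V$. Let $y$ be a solution of \eqref{geo} on a bounded interval containing $0$.

Suppose first that $\wh U\subset\zg$ for some nonzero subspace $U\subset V$. By Lemma \ref{parallel}(i), $U$ is an ideal and $\nabla_yy$ depends only on $y$ modulo $\wh U$. This class is bounded by induction, so $\dot y$ and $y$ are bounded. From now on we assume that no such $U$ exists.

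\smallskip
{\bf (A)} \emph{The class of $y$ modulo $\wh K$ is bounded.} Choose a complement $V_0$ of $I$ in $V$, and write $y=x+w$ with $x\in\wh V_0$ and $w\in\wh I$. By Lemma \ref{ideal} and the induction hypothesis, $x$ is bounded. Write also $y=y_0e_0+y_1e_1$. Let $\mathbf m$ be the vector of all the numbers $\beta(y_r,y_s)$, where $r,s\in\{0,1\}$ and $\beta$ runs over a basis of $\mathcal B$. Consider
\[ f=\big(y\bmod\wh K,\ \ y\bmod\wh M,\ \ \mathbf m\big).\]
Since $V/(K\cap M)$ embeds in $V/K\oplus V/M$, the class of $w$ modulo $\wh K\cap\wh M$ has norm $O(1+|f|)$. We estimate the three components of $\dot f$.

Modulo $K$ we have $\dot y_s\equiv-\sum_rB_{e_r}(y_r,y_s)$, which is a linear function of $\mathbf m$. By Lemma \ref{cubic}(iii),
\[ \dot y\equiv-\nabla_xx-\nabla_xw-\nabla_wx \pmod{\wh M},\]
and here $w$ matters only modulo $\wh K$. Lastly,
\[ \frac{d}{dt}\beta(y_r,y_s)=-\sum_lC_{e_l}(y_l,y_r,y_s).\]
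By Lemma \ref{cubic}(ii), the right-hand side has degree at most one in $w$ and depends on $w$ only modulo $\wh K\cap\wh M$. Altogether $|\dot f|\le c\,(1+|f|)$ for a constant $c$, and $f$ is bounded by Gronwall's inequality.

\smallskip
{\bf (B)} \emph{The solution $y$ is bounded.} We first remove the action of the parallel vectors by a time-dependent automorphism. For $n\in\wh N$ we have $\ad n=\nabla_n$. These derivations commute with each other, because $[\wh N,\wh N]=0$. Their exponentials are automorphisms of $\ag$ acting on the factor $V$ only, so they preserve $\nabla$.

Let $L\subset V$ be the span of the images $\nabla_nV$, $n\in\wh N$. Then $\wh L\subset\ag'$. Also $L\subset K$, since $\nabla_{v\lambda}b=\nabla_{v\lambda}b-\nabla_{b\lambda}v$ for $v\in N$. If $n\in\wh N\cap\wh L$, then $(\nabla_nV)\otimes\CC^2=[n,\ag]$ is central, so $\nabla_n=0$ by our assumption. Therefore there is a linear map $p:\ag\to\wh N$ such that
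\[ p(\wh L)=0,\qquad \nabla_{p(n)}=\nabla_n\quad\text{for all }n\in\wh N.\]
Put
\[ \phi(t)=\exp\Big(\ad\int_0^tp(y(t'))\,dt'\Big),\qquad z=\phi\, y.\]
Then $z\equiv y$ modulo $\wh L$, so $p(z)=p(y)$ and
\begin{equation}\label{mod}
\dot z=\nabla_{p(z)-z}\,z .
\end{equation}
The right-hand side does not change when an element of $\wh N$ is added to $z$.

Decompose $V=V_1\oplus K_1\oplus N$ with $K_1\subset K$ and $K_1\oplus N=K+N$, and accordingly $z=z_1+z_2+z_3$. By (A) and the inclusion $L\subset K$, the component $z_1$ is bounded. The right-hand side of \eqref{mod} does not involve $z_3$. Its part which is quadratic in $z_2$ lies in $\wh N$, by Lemma \ref{parallel}(ii). Hence $z_2$ satisfies an inhomogeneous linear equation with bounded coefficients, and is bounded. Then $\dot z$ is bounded, and so is $z$. It follows that $p(y)=p(z)$ and $\phi^{-1}$ are bounded, and hence so is $y=\phi^{-1}z$.
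\end{proof}

\begin{rem}
The 6-dimensional algebras in the list of \cite[\S5]{A2} all have step at most 3. Thus Theorem \ref{three} contains the completeness result of \cite[\S6]{A2}.
\end{rem}

\section{The 4-step case}

\subsection{The construction}
Let $U=\RR^m$ and let $Q:U\to U$ be a homogeneous quadratic map. Let
\[ A=\RR\oplus U\oplus\Sym^2U\]
be the symmetric algebra of $U$ modulo the elements of degree at least 3, and let $A_+=U\oplus\Sym^2U$. Define a linear map $\tau:A\to U\subset A_+$ by
\[ \tau|_{\RR\oplus U}=0,\qquad \tau(u^2)=-Q(u)\quad(u\in U).\]
Let $P$ be a right $\BB$-module with a skew-Hermitian form. By this we mean a real bilinear map $\eta:P\times P\to\BB$ such that
\[ \eta(w,w'q)=\eta(w,w')q,\qquad \eta(w',w)=-\overline{\eta(w,w')}.\]
We extend $\eta$, $\re$ and the products $A$-bilinearly or $A$-linearly, and let $\tau$ act on the second factor of $\BB\otimes A$. On the right $\BB$-module
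\[ \ggo=(\BB\otimes A_+)\oplus(P\otimes A)\]
we define, for $Y,Y'\in\BB\otimes A_+$ and $W,W'\in P\otimes A$,
\begin{equation}\label{conn}
\begin{cases}
\nabla_YY'=YY', & \nabla_YW=(\re Y)\,W,\\
\nabla_WY=WY, & \nabla_WW'=\tau\big(\eta(W,W')\big).
\end{cases}
\end{equation}

\begin{prop}\label{model}
The bracket $[x,y]=\nabla_xy-\nabla_yx$ makes $\ggo$ a nilpotent Lie algebra of step at most 4, and \eqref{conn} is a $\BB$-structure on it.
\end{prop}

\begin{proof}
Each $\nabla_x$ commutes with right multiplication by $\BB$. Write $Y=\alpha+\xi$ with $\alpha\in A_+$ and $\xi\in\im\BB\otimes A_+$, and similarly for $Y'$. The brackets are
\[ [Y,Y']=\xi\xi'-\xi'\xi,\qquad [Y,W]=-W\xi,\qquad [W,W']=2\tau\big(\re\eta(W,W')\big).\]
The first two formulas define a semidirect product $(\im\BB\otimes A_+)\ltimes(P\otimes A)$. The third takes values in the central subspace $1\otimes A_+$. It is a 2-cocycle on the semidirect product, because
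\[ \eta(W\xi,W')+\eta(W,W'\xi)=\eta(W,W')\xi-\xi\eta(W,W')\]
has zero real part. So $\ggo$ is a Lie algebra.

Give weight $r$ to the part of degree $r$ of $\im\BB\otimes A_+$, weight $r+1$ to the part of degree $r$ of $P\otimes A$, and weight 4 to $1\otimes A_+$. This is a Lie algebra grading with weights in $\{1,2,3,4\}$, so the step is at most 4.
\end{proof}

For $y=Y+W$, the geodesic equation \eqref{geo} becomes
\begin{equation}\label{YW}
\dot Y=-Y^2-\tau\big(\eta(W,W)\big),\qquad \dot W=-(\re Y)W-WY.
\end{equation}
A subscript will denote the degree in $A$, so that $Y=Y_1+Y_2$ and $W=W_0+W_1+W_2$. Note that $W_0$ is constant.

\subsection{The geodesics}
Take $\BB=M_2(\RR)$, and let $P=\RR^2$ be the module of row vectors. For $w=(a,b)$ let $w^\dagger$ be the column with entries $-b,a$, and put $\eta(w,w')=w^\dagger w'$. The identities
\[ w^\dagger w'-w'^\dagger w=\det(w,w')\,1,\qquad w\,w'^\dagger=-\det(w,w')\]
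and $\operatorname{tr}(w^\dagger w')=\det(w,w')$ show in particular that $\eta$ is skew-Hermitian. We denote the resulting Lie algebra by $\ggo_Q$. It has dimension $3m^2+9m+2$ and carries a complex product structure. Its structure constants are rational if the coefficients of $Q$ are.

\begin{thm}\label{newton}
Let $Y+W$ be a maximal solution of the geodesic equation of $\ggo_Q$. Then $u=\det(W_0,W_1)\in\RR^m$ is a maximal solution of
\begin{equation}\label{Q}
\ddot u=Q(u).
\end{equation}
Every maximal solution of \eqref{Q} arises in this way. In particular, the complex product structure on $\ggo_Q$ is complete if and only if all maximal solutions of \eqref{Q} are defined on $\RR$.
\end{thm}

\begin{proof}
If $W_0=0$, then $u=0$ and $W_1$ is constant. Equations \eqref{YW} show successively that $Y_1$, $Y_2$ and $W_2$ are polynomials in $t$, and the assertion holds.

Suppose that $W_0\ne0$. For $\gamma\in SL(2,\RR)$ we have $(w\gamma)^\dagger=\gamma^{-1}w^\dagger$. Hence the map $(Y,W)\mapsto(\gamma^{-1}Y\gamma,W\gamma)$ preserves both \eqref{YW} and $u$, and we may assume that $W_0=(1,0)$. Write
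\[ W=(a,b),\qquad Y=\begin{pmatrix}\alpha+h&p\\ r&\alpha-h\end{pmatrix},\qquad\text{so that}\quad \eta(W,W)=\begin{pmatrix}-ab&-b^2\\ a^2&ab\end{pmatrix}.\]
Then $a_0=1$, $b_0=0$, $u=b_1$, and \eqref{YW} reads
\[\begin{cases}
\dot\alpha=-\alpha^2-h^2-pr, & \dot h=-2\alpha h+\tau(ab),\\
\dot p=-2\alpha p+\tau(b^2), & \dot r=-2\alpha r-\tau(a^2),\\
\dot a=-2\alpha a-ah-br, & \dot b=-2\alpha b-ap+bh.
\end{cases}\]
We sort the homogeneous components into three groups. The first is
\[ \dot\alpha_1=0,\qquad \dot b_1=-p_1,\qquad \dot p_1=\tau(b_1^2),\qquad \dot p_2=-2\alpha_1p_1 .\]
It gives $\ddot u=-\tau(u^2)=Q(u)$, and the initial values $u(0)=b_1(0)$, $\dot u(0)=-p_1(0)$ are arbitrary. The second group is
\[\begin{cases}
\dot a_1=-2\alpha_1-h_1, & \dot h_1=\tau(b_2+a_1b_1),\\
\dot b_2=-2\alpha_1b_1-p_2-a_1p_1+b_1h_1, & \dot h_2=-2\alpha_1h_1.
\end{cases}\]
Once the first group is solved, this is an inhomogeneous linear system for $a_1,h_1,b_2,h_2$. The third group is
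\[\begin{cases}
\dot r_1=-\tau(2a_2+a_1^2),\qquad \dot r_2=-2\alpha_1r_1,\\
\dot a_2=-2\alpha_2-2\alpha_1a_1-h_2-a_1h_1-b_1r_1,\\
\dot\alpha_2=-\alpha_1^2-h_1^2-p_1r_1.
\end{cases}\]
Once the first two are solved, it is an inhomogeneous linear system for $r_1,r_2,a_2,\alpha_2$. Therefore $Y+W$ is defined on the whole maximal interval of $u$.
\end{proof}

\begin{cor}\label{poly}
Let $X$ be a polynomial vector field on $\RR^l$. There are a quadratic map $Q$ and a polynomial map $\pi:\ggo_Q\to\RR^l$ with the following property. Every maximal integral curve of $X$ is the image under $\pi$ of a maximal solution of the geodesic equation, with the same interval of definition.
\end{cor}

\begin{proof}
Choose $d\ge\max(1,2\deg X-2)$. Let $v:\RR^l\to\RR^m$ list the monomials of degree at most $d$, including $1$. The second derivative of such a monomial along $X$ has degree at most $2d$, so it is a quadratic form in the components of $v$. This defines $Q$ such that $v(x(t))$ solves \eqref{Q} for every integral curve $x(t)$ of $X$. The coordinates of $x$ are among the components of $v(x)$, so this solution is maximal if $x(t)$ is. Let $\pi$ consist of the corresponding components of $\det(W_0,W_1)$, and apply Theorem \ref{newton}.
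\end{proof}

\subsection{Application: an incomplete Obata connection}
The same construction works over the quaternions.

\begin{prop}\label{hc}
There is a 20-dimensional 4-step nilmanifold with an invariant hypercomplex structure whose Obata connection is incomplete.
\end{prop}

\begin{proof}
In Proposition \ref{model} take $\BB=P=\HH$, $\eta(w,w')=\bar w\,i\,w'$, $A=\RR[s]/(s^3)$ and $\tau(s^2)=-s$. The Lie algebra has dimension $8+12=20$ and rational structure constants.

The subspace where $Y$ and $W$ have coefficients in $\CC\subset\HH$ is invariant under \eqref{YW}. On it, write $Y=\alpha+i\zeta$ and $\rho=\overline WW$. Then
\[ \dot\alpha=-\alpha^2+\zeta^2,\qquad\dot\zeta=-2\alpha\zeta-\tau(\rho),\qquad\dot\rho=-4\alpha\rho.\]
Take $W_0=1$ and $\alpha_1=0$. For the coefficients of $s$ and $s^2$ we obtain
\[ \dot\zeta_1=\rho_2,\qquad \dot\rho_2=-4\alpha_2,\qquad\dot\alpha_2=\zeta_1^2,\]
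with arbitrary initial values. This is the equation $\zeta_1'''=-4\zeta_1^2$, which has the solution $15(t-1)^{-3}$. So the structure is incomplete, and by Theorem \ref{three} the step is exactly 4.
\end{proof}

\section{Hypersymplectic structures}

To obtain a parallel metric we replace the commutative algebra $A$ by an exterior algebra. Both signs of $\delta$ are treated together.

\begin{thm}\label{hs}
There is a 76-dimensional 4-step nilmanifold with an invariant hypersymplectic metric which is geodesically incomplete. The same holds with ``pseudo-hyperk\"ahler'' in place of ``hypersymplectic''.
\end{thm}

\subsection{The Lie algebra}
Let $\Lambda$ be the real exterior algebra on $\theta_0,\theta_1,\theta_2,\theta_3$. Let $a\mapsto a^*$ be the antiautomorphism, and $a\mapsto\tilde a$ the automorphism, which send each $\theta_r$ to $-\theta_r$. Let $b(a,a')$ be the coefficient of $\theta_0\theta_1\theta_2\theta_3$ in $a^*a'$. The form $b$ is nondegenerate. It is symmetric and satisfies $b(\tilde a,a')=b(a,\tilde a')$, because both involutions fix the top degree.

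On the right $\BB$-module $\mg=\Lambda\otimes\BB$ consider the Hermitian form
\[ h(a\otimes p,a'\otimes p')=b(a,a')\,\bar p\,p'.\]
For $r=1,2,3$ and $q\in\im\BB$ define
\[ T_r(a\otimes p)=\theta_ra\otimes p,\quad L_q(a\otimes p)=\tilde a\otimes qp,\quad R_q(a\otimes p)=a\otimes pq .\]
The operators $T_r$ and $L_q$ are $\BB$-linear and skew-adjoint for $h$, and $R_q$ is skew-adjoint for $\re h$. Writing $\{\,,\}$ for the anticommutator, we have
\begin{equation}\label{cliff}
\{T_r,T_s\}=\{T_r,L_q\}=0,\qquad \{L_p,L_q\}=\{R_p,R_q\}=pq+qp\in\RR .
\end{equation}
In particular $T_rL_q$ is skew-adjoint and commutes with every $T_s$.

Put $(q_1,q_2,q_3)=(i,j,k)$ and $(\eps_1,\eps_2,\eps_3)=(-\delta,1,1)$. Then $[q_2,q_3]=2\eps_1q_1$, and the same holds after cyclic permutation of the indices. Let
\[ \ggo=\BB^3\oplus\mg,\qquad g(Y+W,Y'+W')=\sum_r\eps_r\re(\overline{Y_r}\,Y'_r)+\re h(W,W').\]
In this section $Y_r=\alpha_r+\xi_r$, with $\alpha_r\in\RR$ and $\xi_r\in\im\BB$, denotes the $r$-th component of $Y\in\BB^3$. Define
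\begin{equation}\label{conn2}
\begin{cases}
\nabla_YY'=0, & \nabla_YW=\sum_rT_r(\alpha_r+L_{\xi_r})W,\\
\nabla_WY=\sum_r(T_rW)Y_r, & \nabla_WW'=\big(-\eps_r\,h(T_rW,W')\big)_{r=1,2,3}\in\BB^3.
\end{cases}
\end{equation}

\begin{lem}\label{hslem}
The bracket $[x,y]=\nabla_xy-\nabla_yx$ makes $\ggo$ a nilpotent Lie algebra of step at most 4. The pair $(\nabla,g)$ is a hypersymplectic structure if $\delta=1$, and a pseudo-hyperk\"ahler structure if $\delta=-1$.
\end{lem}

\begin{proof}
The form $g$ is nondegenerate and satisfies $g(xq,yq)=q\bar q\,g(x,y)$, and each $\nabla_x$ is $\BB$-linear. The operator $\nabla_Y$ is skew because $T_r$ and $T_rL_q$ are. The operator $\nabla_W$ is skew because
\[ g(\nabla_WY,W')=\sum_r\re\big(\overline{Y_r}\,h(T_rW,W')\big)=-g(Y,\nabla_WW').\]
The brackets are $[Y,Y']=0$,
\[ [Y,W]=D_YW,\quad\text{where } D_Y=\sum_rT_r(L_{\xi_r}-R_{\xi_r}),\]
and
\[ [W,W']=\big(-2\eps_r\re h(T_rW,W')\big)_{r}.\]
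The last one lies in $\RR^3\subset\BB^3$, which is central. So the Jacobi identity amounts to two facts: the operators $D_Y$ commute, and they preserve the 2-forms $\re h(T_s\,\cdot,\cdot)$.

For the first fact, $T_rL_p$ commutes with $T_sR_q$, while \eqref{cliff} gives
\[ [T_rL_p,T_sL_q]=-(pq+qp)\,T_rT_s=-[T_rR_p,T_sR_q].\]
For the second we need $T_sD_Y+D_Y^{\mathsf t}T_s=0$, where $\mathsf t$ denotes the adjoint for $\re h$. This holds because $T_rL_q$ is skew and commutes with $T_s$, whereas $T_rR_q$ is symmetric and anticommutes with $T_s$.

Finally, $\ggo^3\subset\RR^3+T_1T_2T_3\,\mg$. This subspace is central, since any product of four of the $T_r$ is zero. Hence $\ggo^4=0$.
\end{proof}

\subsection{An incomplete geodesic}
\begin{proof}[Proof of Theorem \ref{hs}]
The Lie algebra of Lemma \ref{hslem} has dimension $12+64=76$ and rational structure constants. In view of Theorem \ref{three}, it suffices to find a maximal solution $Y+W$ of \eqref{geo} which is not defined on all of $\RR$.

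For a product $X$ of operators $T_r$, put $m(X)=h(XW,W)\in\BB$. Since $T_r$ is skew, $m(T_r)$ is imaginary, so the $\alpha_r$ are constant along a solution. We take $\alpha_r=0$. Then \eqref{geo} is
\[ \dot\xi_r=\eps_r\,m(T_r),\qquad \dot W=-\sum_rT_r\big(L_{\xi_r}W+W\xi_r\big).\]
The operators $T_rL_{\xi_r}$ are skew and commute with $X$, so they do not contribute to the derivative of $m(X)$. The remaining terms give
\[ \frac{d}{dt}\,m(X)=\sum_r\big(\xi_r\,m(XT_r)+m(T_rX)\,\xi_r\big).\]
In particular $\sigma=m(T_1T_2T_3)$ is constant. It is real, because $T_1T_2T_3$ is self-adjoint. Put $\mu_r=m(T_r)$ and
\[ \nu_1=m(T_2T_3),\qquad\nu_2=m(T_3T_1),\qquad\nu_3=m(T_1T_2).\]
We obtain the closed system formed by
\begin{equation}\label{nahm}
\dot\xi_1=\eps_1\mu_1,\qquad \dot\mu_1=[\xi_2,\nu_3]-[\xi_3,\nu_2],\qquad \dot\nu_1=2\sigma\xi_1
\end{equation}
and the cyclic permutations of these equations.

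Choose the initial values $\xi_r(0)=q_r$ and $W(0)=(1+\theta_0)\otimes1$. Then
\[ \mu_r(0)=\nu_r(0)=0,\qquad \sigma=2\,b(\theta_1\theta_2\theta_3\theta_0,1)\ne0.\]
Let $u$ be the maximal solution of
\[ \ddot u=4\sigma u^2,\qquad u(0)=0,\quad\dot u(0)=1.\]
Using $[q_2,q_3]=2\eps_1q_1$ and its cyclic permutations, one checks that
\[ \xi_r=\dot u\,q_r,\qquad \mu_r=4\sigma\eps_r u^2q_r,\qquad \nu_r=2\sigma u\,q_r\]
is the solution of \eqref{nahm} with the given initial values. Now $\dot u^2=1+\frac83\sigma u^3$. Hence, in the direction of time in which $\sigma u$ increases, $u$ and $\dot u$ become infinite in finite time. The geodesic cannot be continued beyond that time.
\end{proof}

\subsection{Conclusion}
Combining Theorems \ref{three}, \ref{newton} and \ref{hs} with Proposition \ref{hc}, and using the example of \S6, we arrive at the following statement.

\begin{cor}
Fix one of the four geometries: complex product, hypercomplex, hypersymplectic or pseudo-hyperk\"ahler. All invariant structures of this type on all nilmanifolds of step at most $s$ are geodesically complete if and only if $s\le3$.
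\end{cor}

The table records the dimensions of our incomplete 4-step examples. Taking products with flat tori gives every larger admissible dimension.

\begin{center}
\begin{tabular}{|l|c|}\hline
structure & dimension\\ \hline
complex product & 14\\ \hline
hypercomplex & 20\\ \hline
hypersymplectic & 76\\ \hline
pseudo-hyperk\"ahler & 76\\ \hline
\end{tabular}
\end{center}

\begin{rem}
We do not claim that these dimensions are minimal. For complex product structures, the results above and those of \cite{A2} leave open only the algebras of step at least 4 in dimensions 8, 10 and 12.
\end{rem}

\section{Example: a 14-dimensional nilmanifold}

We spell out the case $m=1$, $Q(u)=u^2$ of \S4. Here $A=\RR[s]/(s^3)$. An element of $\ggo_Q$ is a pair $(Y,W)$ with
\[ Y=Y_1s+Y_2s^2,\qquad W=W_0+W_1s+W_2s^2,\]
where the $Y_r$ are real $2\times2$ matrices and the $W_r$ are rows of length 2. The vectors $W$, together with the scalar matrix $s\cdot1$, span a 7-dimensional Heisenberg algebra $\hg_7$, with bracket
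\[ [W,W']=-\big(\det(W_0,W_2')+\det(W_1,W_1')+\det(W_2,W_0')\big)\,s\cdot1 .\]
The traceless matrices $\xi$ act on it by $W\mapsto-W\xi$, and $s^2\cdot1$ spans an abelian factor. Thus
\[ \ggo_Q\cong\big((\slg_2(\RR)\otimes A_+)\ltimes\hg_7\big)\times\RR .\]
The complex structure $J$ and the product structure $E$ are the right multiplications by
\[ \begin{pmatrix}0&-1\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\]
The eigenspaces $\ggo_\pm$ of $E$ consist of the pairs $(Y,W)$ supported in the first and in the second column.

No nonzero solution of $\ddot u=u^2$ is defined on the whole line. Indeed, such a solution would be convex and nonconstant, so it would tend to $+\infty$ in one direction. But $\dot u^2-\frac23u^3$ is constant, so it would do so in finite time. By Theorem \ref{newton}, and since $\dot u=-\det(W_0,W_0Y_1)$, the geodesic with initial velocity $(Y,W)$ is therefore complete if and only if
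\[ \det(W_0,W_1)=0\qquad\text{and}\qquad\det(W_0,W_0Y_1)=0 .\]
Both conditions hold on $\ggo_+$ and on $\ggo_-$, in agreement with the completeness of the leaves proved in \cite[\S3]{A2}.

Let $\Gamma$ be a lattice in the simply connected group $G$ of $\ggo_Q$. Then $\Gamma\backslash G$ is a compact complex product manifold whose two foliations have complete flat leaves, and whose connection is Ricci-flat \cite[\S3]{A2}. Nevertheless, in each tangent space the initial velocities of the complete geodesics form a proper algebraic subset.

\end{document}
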